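\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\Im{\mathop{\rm Im}\nolimits}
\def\Re{\mathop{\rm Re}\nolimits}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Complete asymptotics, connection constant and real poles\\ for the Clarkson--McLeod solutions of the fourth Painlev\'e equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Clarkson--McLeod solution $q\sim\kappa D^2_{\alpha-1/2}(\sqrt2x)$, $x\to+\infty$, of the fourth Painlev\'e equation is the logarithmic derivative of a ratio of two parabolic cylinder kernel determinants. We find the asymptotics of this determinant as $x\to-\infty$, including the constant factor, for all complex $\alpha$ and $\kappa$. Apart from the separatrix and the classical solutions, we obtain an expansion to all orders that stays valid at the poles of $q$. Its constant is expressed through the Barnes function, dilogarithms and $\zeta'(-1)$. For the singular real solutions we then determine the residue and the asymptotic position of the $k$-th real pole, counted from the right, with no unknown shift of the index.
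\end{abstract}

\section{Introduction and statement of results}

Consider the fourth Painlev\'e (PIV) equation
\begin{equation}\label{PIV}
q''=\frac{(q')^2}{2q}+\frac32q^3+4xq^2+2(x^2-2\alpha)q .
\end{equation}
Its \emph{Clarkson--McLeod solutions} $q(x;\alpha,\kappa)$, introduced in \cite{BCHM,CM}, are fixed by
\begin{equation}\label{bc}
q(x;\alpha,\kappa)\sim\kappa D^2_{\alpha-\frac12}(\sqrt2x),\qquad x\to+\infty,
\end{equation}
where $D_\nu$ denotes the parabolic cylinder function. Throughout, $\mathbb N=\{1,2,\dots\}$ and
\begin{equation}\label{notation}
\begin{gathered}
\nu=\alpha+\frac12,\qquad \kappa^*=\frac1{\sqrt\pi\,\Gamma(\nu)},\qquad s=\frac{x^2}{\sqrt3},\\
t=\frac{2\pi^{3/2}\kappa}{\Gamma(1-\nu)},\qquad \rho=1-te^{-\pi i\alpha},\qquad r=1-te^{\pi i\alpha},\qquad \hat r=e^{-2\pi i\nu}r .
\end{gathered}
\end{equation}
For real parameters, Clarkson and McLeod conjectured three types of behavior. All three have been confirmed.

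\subsection*{Known asymptotics as $x\to-\infty$ (real $\alpha$ and $\kappa$, $\nu\notin\mathbb N$)}
\begin{description}
\item{(a)} If $\kappa(\kappa-\kappa^*)<0$ and $\rho\ne0$, then, with $b_0=-\frac1{2\pi}\ln(1-|\rho|^2)$,
\begin{equation}\label{regular}
q=-\frac{2x}3+\frac{\sqrt{8b_0}}{3^{1/4}}\sin\Big(s-b_0\ln(6s)-\frac\pi4-\frac{2\pi\alpha}3-\arg\Gamma(-ib_0)-\arg\rho\Big)+O\Big(\frac1x\Big).
\end{equation}
\item{(b)} If $\kappa=\kappa^*\neq0$, then $q=-2x+O(1/x)$.
\item{(c)} If $\kappa(\kappa-\kappa^*)>0$, then, away from the zeros of the denominator,
\begin{equation}\label{singular}
q=-\frac{2x}3+\frac{2x}{2\cos\vartheta+1}+O\Big(\frac1x\Big),
\end{equation}
where $b=-\frac1{2\pi}\ln(|\rho|^2-1)$ and $\vartheta=s-b\ln(6s)-\frac{2\pi\alpha}3+\arg\Gamma(\frac12+ib)-\arg\rho$.
\end{description}
The connection formulas in (a) are due to Its and Kapaev \cite{IK}; see also \cite{WZ,XXZ2}. Part (c) is the main theorem of Xia, Xu and Zhao \cite{XXZ}. In \cite{XXZ2} the same authors extended it to negative half-integer $\alpha$ and proved (b). Leading asymptotics of general complex solutions of PIV were studied by Kapaev; see \cite{Kap} and the references there.

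Formula \eqref{singular} gives only the leading term, and it excludes neighborhoods of the poles. The approximation of the poles in \cite{XXZ} does not tell which pole is being approximated. We address these points through the determinant
\begin{equation}\label{taudef}
\tau(x;\nu,\kappa)=\det\Big(I-\frac{\kappa}{\sqrt2}K_\nu\Big)_{L^2(x,\infty)},\quad
K_\nu(y,z)=\frac{D_\nu(\sqrt2y)D_{\nu-1}(\sqrt2z)-D_{\nu-1}(\sqrt2y)D_\nu(\sqrt2z)}{y-z},
\end{equation}
which was introduced in \cite{XXZ2}. That paper gives, for real parameters, the asymptotics of $(\ln\tau)'$ up to $O(1/x)$. This determines neither the power of $x$ nor the constant in $\tau$. Put
\[
\tau_\nu=\tau(x;\nu,\kappa),\qquad\tau_{\nu-1}=\tau(x;\nu-1,(\nu-1)\kappa),\qquad\tau_{\nu+1}=\tau(x;\nu+1,\kappa/\nu).
\]
These shifts reverse the sign of $t$ and preserve $\rho$ and $r$. By Lemma \ref{lem:tau} below,
\begin{equation}\label{qtau}
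q(x;\alpha,\kappa)=\frac{d}{dx}\ln\frac{\tau_\nu}{\tau_{\nu-1}} .
\end{equation}

Let now $\alpha,\kappa\in\mathbb C$, with $\nu\notin\mathbb N$ and $\kappa\ne0,\kappa^*$. Then there is a number $\mu$ such that
\begin{equation}\label{mu}
e^{2\pi i\mu}=1-\rho r=t(2\cos\pi\alpha-t)=(1-r)(1-\hat r).
\end{equation}
Choose logarithms with $\ln(1-r)+\ln(1-\hat r)=2\pi i\mu$, take the corresponding branches of $\Li_2(z)=-\int_0^z\ln(1-y)\,dy/y$, and set
\begin{equation}\label{Ups}
\Upsilon=\exp\Big\{\nu\ln(1-\hat r)-\frac{\Li_2(r)+\Li_2(\hat r)}{2\pi i}\Big\}.
\end{equation}
Adding $2\pi i$ to either logarithm multiplies $\Upsilon$ by $r$. So $\Upsilon$ depends only on $(\nu,r,\mu)$, and $\Upsilon=1$ at $r=\mu=0$. With $G$ the Barnes function and $\zeta$ the Riemann zeta function, define
\begin{equation}\label{c}
c(\nu)=\Big(\frac34\Big)^{\frac1{48}}\Big(\frac{2e^{\pi i}}{3\sqrt3}\Big)^{\frac{\nu^2}2-\frac18}\frac{e^{2\zeta'(-1)}}{(2\pi)^{\nu/2}\,G(1-\nu)},
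\end{equation}
and, for $n\in\mathbb Z$ and $\mu_n=\mu+n$,
\begin{equation}\label{Tn}
T_n=c(\nu)\,\Upsilon\,r^n\,e^{-\frac{2\pi i}3\nu\mu_n}\,\frac{G(1+\mu_n)}{(2\pi)^{\mu_n/2}}\,(6is)^{-\frac{\mu_n^2}2}\,s^{\frac{\nu^2}2-\frac16}\exp\Big(\frac{s^2}9-\frac{\nu s}{\sqrt3}+i\mu_ns\Big).
\end{equation}
Here $i=e^{\pi i/2}$. At $r=\mu=0$ the terms with $n<0$ are defined by continuity.

\begin{thm}\label{thm:main}
There are polynomials $p_k(\mu,\nu)$, $k\ge1$, with the following property. Let $\nu\in\mathbb C\setminus\mathbb N$ and $\kappa\in\mathbb C\setminus\{0,\kappa^*\}$, and take $|\Re\mu|<1$ in \eqref{mu}. For any $M,K>0$ and every sufficiently large $L$,
\begin{equation}\label{main}
\tau(x;\nu,\kappa)=\sum_{|n|\le L}T_n\Big(1+\sum_{k=1}^L\frac{p_k(\mu+n,\nu)}{s^k}\Big)+O\big(s^{-K}T_0\big),\qquad x=-3^{\frac14}s^{\frac12},
\end{equation}
as $\Re s\to+\infty$. The estimate is uniform for $|\Im s|\le M\ln\Re s$ and locally uniform in the parameters.
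\end{thm}

The $p_k$ are computable from the recursion \eqref{rec}. By Cauchy's formula \eqref{main} can be differentiated, so \eqref{qtau} gives $q$ to all orders. In particular, \eqref{singular} can be sharpened as follows.

\begin{corollary}\label{cor}
Let $\alpha,\kappa$ be real, $\nu\notin\mathbb N$ and $\kappa(\kappa-\kappa^*)>0$. For all large negative $x$, the poles included,
\begin{equation}\label{quniform}
q(x;\alpha,\kappa)=\frac{4x}3\cdot\frac{1-\cos\vartheta+\epsilon_1(x)}{1+2\cos\vartheta+\epsilon_2(x)} .
\end{equation}
Here $\epsilon_1,\epsilon_2$ are analytic and have uniform asymptotic expansions $\sum_{j\ge1}x^{-2j}\epsilon_{l,j}(\vartheta)$, $l=1,2$, whose coefficients are trigonometric polynomials.
\end{corollary}

The phase $\vartheta$ is defined only modulo $2\pi$. To number the poles we use the real-valued phase
\begin{equation}\label{Theta}
\Theta(x)=s-b\ln(6s)+\frac{\pi\alpha}3+\arg\Gamma\Big(\frac12+ib\Big)-\Arg\Big(1-\frac{e^{\pi i\alpha}}t\Big),
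\end{equation}
where $\Arg$ is the principal value, and $\arg\Gamma(\frac12+ib)$ is continuous in $b$ and vanishes at $b=0$.

\begin{thm}\label{thm:poles}
In the setting of Corollary \ref{cor}, let $a_1>a_2>\cdots$ be all the real poles of $q$. Put $\varsigma=\sgn\kappa$ and $N=\max(0,\lfloor\nu\rfloor)$. The residue at $a_k$ is $(-1)^{k-1}\varsigma$, and
\begin{equation}\label{poles}
\Theta(a_k)\sim\Big(k-\frac12-\varsigma N\Big)\pi+(-1)^k\frac{\varsigma\pi}6+\sum_{j\ge1}\frac{d_j}{a_k^{2j}},\qquad k\to\infty,
\end{equation}
where the $d_j$ depend only on $\alpha$, $\kappa$ and the parity of $k$.
\end{thm}

Three cases lie outside Theorem \ref{thm:main}. If $\kappa=0$, then $\tau=1$. If $\nu\in\mathbb N$, then $\kappa^*K_\nu/\sqrt2$ is the Hermite projection of rank $\nu$ in $L^2(\mathbb R)$, so
\begin{equation}\label{classical}
\tau(x;\nu,\kappa)\to(1-\kappa/\kappa^*)^\nu,\qquad x\to-\infty,\quad\nu\in\mathbb N .
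\end{equation}
The next theorem treats the separatrix, so that every $(\alpha,\kappa)\in\mathbb C^2$ is covered.

\begin{thm}\label{thm:sep}
For $\nu\in\mathbb C\setminus\{0,-1,-2,\dots\}$, as $x\to\infty$ in a sector about the negative axis,
\begin{equation}\label{sep}
\tau(x;\nu,\kappa^*)=\frac{G(1+\nu)}{(2\pi)^{\nu/2}}\,(2x^2)^{-\nu^2/2}e^{-\nu x^2}(1+o(1)).
\end{equation}
\end{thm}

\begin{rem}
Fourier series of the shape \eqref{main}, with an unspecified overall constant, were proposed by Bonelli, Lisovyy, Maruyoshi, Sciarappa and Tanzini \cite{BLMST}; for the series attached to the other family of rays see also \cite{NN}. The use of the classical action to find how a connection constant depends on the solution is due to Its, Lisovyy and Prokhorov \cite{ILP,IP}. For the second Painlev\'e equation, Iorgov, Lisovyy, Tamarin and Zhuravlov \cite{ILTZ} combined it with the Toda equation. We use both ideas. The factor that they leave open is found here from a large-$\alpha$ limit, which reduces it to the Tracy--Widom constant.
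\end{rem}

The proofs use \eqref{regular} but not \eqref{singular}. We treat only the family \eqref{bc}, and we do not claim uniformity as $\kappa\to0$ or $\kappa\to\kappa^*$.

Section \ref{sec:tau} collects identities for $\tau$. In Section \ref{sec:nf} we continue \eqref{regular} analytically in the parameters and obtain \eqref{main} up to a factor depending on $\nu$. Section \ref{sec:large} treats large $\alpha$. The proofs are completed in Section \ref{sec:proof}. The Appendix states the facts we need on the Painlev\'e II equation and the Barnes function.

\section{Tau function for PIV equation}\label{sec:tau}

Let $D(x)=D_{\nu-1}(\sqrt2x)$, so that $D''=(x^2-2\alpha)D$. With $q=\kappa D^2\chi^2$, the problem \eqref{PIV}--\eqref{bc} is equivalent to
\begin{equation}\label{volterra}
\chi(x)=1+\int_x^\infty\Big(\int_x^y\frac{dz}{D(z)^2}\Big)D(y)^2\Big(2yq(y)+\frac34q(y)^2\Big)\chi(y)\,dy .
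\end{equation}
This is a contraction for large $x$ with $|\arg x|<\pi/8$. It defines $q$ uniquely for all $(\alpha,\kappa)\in\mathbb C^2$, holomorphically in the parameters. By the Painlev\'e property, $q$ is meromorphic in $\mathbb C$.

Let $\kappa\neq0$, and define $u,v$ by $u-v=q'/q$ and $q+u+v=-2x$. Then \eqref{PIV} takes the symmetric form
\begin{equation}\label{sym}
q'=q(u-v),\qquad u'=u(v-q)-2\nu,\qquad v'=v(q-u)+2(\nu-1).
\end{equation}
Put
\begin{equation}\label{Hsigma}
\mathcal H=q\Big(\frac q2+x\Big)^2-2\alpha q-\frac{(q')^2}{4q},\qquad\sigma=\frac{q-\mathcal H}2=\nu q-\frac{quv}2 .
\end{equation}
Then $\mathcal H'=q^2+2xq$, $\sigma'=qu$ and $(\sigma-q)'=qv$. It is proved in \cite[Section 1.1]{XXZ2} that, for real $\nu$ and $\kappa$,
\begin{equation}\label{sigmatau}
(\ln\tau_\nu)'=\sigma .
\end{equation}
After translation to $L^2(0,\infty)$, the Fredholm series shows that $\tau$ is entire in $(x,\nu,\kappa)$ and tends to $1$ as $x\to+\infty$. Hence \eqref{sigmatau} holds for complex parameters too.

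\begin{lem}\label{lem:tau}
Let $\kappa\ne0$.
\begin{description}
\item{(1)} Formula \eqref{qtau} holds, and for $\nu\ne0$
\begin{equation}\label{toda}
\frac{\tau_{\nu+1}\tau_{\nu-1}}{\tau_\nu^2}=1+\frac{(\ln\tau_\nu)''}{2\nu}.
\end{equation}
\item{(2)} The zeros of $\tau_\nu$ and $\tau_{\nu-1}$ are simple. They are the poles of $q$ with residues $+1$ and $-1$, respectively.
\item{(3)} $\tau_\nu$ has finite order as a function of $x$.
\item{(4)} With $\delta=\partial_\kappa$,
\begin{equation}\label{diffid}
\delta\ln\tau_\nu=\frac14(u\,\delta q-q\,\delta u)+\frac x2\,\delta\sigma+\frac\nu2(\partial_\nu q\,\delta u-\delta q\,\partial_\nu u).
\end{equation}
\end{description}
\end{lem}

\begin{proof}
(1) We use the B\"acklund transformation (cf.\ \cite{Oka})
\[
q^+=\frac{qu^2}{qu+2\nu},\qquad v^+=q+\frac{2\nu}u,\qquad u^+=-2x-q^+-v^+ .
\]
Substitution shows that these functions solve \eqref{sym} with $\nu+1$ in place of $\nu$. Since $u\sim-2x$ at $+\infty$, we have $q^+=q(x;\alpha+1,\kappa/\nu)$. The identity $q^+v^+=qu$ integrates to $\sigma^+-q^+=\sigma$, which is \eqref{qtau} for $\nu+1$. The case $\nu=1$ of \eqref{qtau} follows by continuity. Integrating $(\ln(qu+2\nu))'=q^+-q$ gives \eqref{toda}.

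(2) The poles of $q$ are simple, with residues $\pm1$. As $\mathcal H'=q^2+2xq$, the function $\mathcal H$ has the same poles, each with residue $-1$. Now use $(\ln\tau_\nu)'=(q-\mathcal H)/2$ and $(\ln\tau_{\nu-1})'=-(q+\mathcal H)/2$.

(3) Every solution of PIV has finite order \cite{Shi,Ste}. Clunie's lemma and the lemma on the logarithmic derivative \cite[Chapter 2]{Laine} then show that the Nevanlinna proximity functions of $q$ and $q'/q$ on $|x|=R$ are $O(\ln R)$. By \eqref{Hsigma} the same is true of $\sigma$. By (2), $\tau_\nu=\Pi e^g$ with a canonical product $\Pi$ of finite order. The entire function $g'=\sigma-\Pi'/\Pi$ has proximity function $O(\ln R)$, so it is a polynomial.

(4) For $H=2\sigma=qu(q+u+2x)+2\nu q$ we have $q'=H_u$ and $u'=-H_q$. Hence
\[
(\partial_\nu q\,\delta u-\delta q\,\partial_\nu u)'=2\delta q,\qquad
(u\,\delta q-q\,\delta u)'=\delta(uH_u+qH_q-2H)=\delta(H-xH'-4\nu q).
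\]
So the two sides of \eqref{diffid} have the same derivative. Both vanish at $+\infty$.
\end{proof}

\section{Normal form analysis}\label{sec:nf}

The aim of this section is the following statement.

\begin{pro}\label{pro:c0}
Theorem \ref{thm:main} holds with $c(\nu)$ replaced by some function $c_0(\nu)$ that is holomorphic and has no zeros in $\mathbb C\setminus\mathbb N$.
\end{pro}

\subsection{A two-parameter family of solutions}

Let $\omega=e^{2\pi i/3}$, $\varepsilon=s^{-1/2}$ and $x=-3^{1/4}s^{1/2}$. A dot denotes $d/ds$. Put
\[
(q,u,v)=-\frac{2x}3\big(1+\varepsilon(Y+Z),\ 1+\varepsilon(\omega Y+\bar\omega Z),\ 1+\varepsilon(\bar\omega Y+\omega Z)\big).
\]
Then \eqref{sym} and \eqref{sigmatau} become
\begin{gather}
\dot Y=-iY+\varepsilon(iZ^2+c_+),\qquad\dot Z=iZ+\varepsilon(-iY^2+c_-),\qquad c_\pm=-\frac14\mp\frac{i\sqrt3}2\alpha,\label{YZ}\\
h:=\frac{d\ln\tau}{ds}=\frac{2s}9-\frac\nu{\sqrt3}-\frac23YZ+\varepsilon\Big(\frac29(Y^3+Z^3)-\frac\nu{\sqrt3}(Y+Z)\Big).\label{h}
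\end{gather}

\begin{lem}\label{lem:nf}
There are unique polynomials $Y_k,Z_k$ in $(y,z,\nu)$, of parity $(-1)^{k+1}$ in $(y,z)$ and with $Y_0=y$, $Z_0=z$, such that for every $J$ the substitution $(Y,Z)=\sum_{k\le2J}\varepsilon^k(Y_k,Z_k)$ turns \eqref{YZ} into
\begin{equation}\label{nf}
\dot y=\Big(-i+\frac ms\Big)y+O(s^{-J}),\qquad\dot z=\Big(i-\frac ms\Big)z+O(s^{-J}),\qquad m=\frac{2i}3yz .
\end{equation}
For bounded $(y,z,\nu)$ and large $s$, the substitution is invertible and the remainders are holomorphic.
\end{lem}

\begin{proof}
Let $\mathcal L=i(z\partial_z-y\partial_y)$. Along \eqref{nf} without remainders, $d/ds=(1+im\varepsilon^2)\mathcal L-\frac12\varepsilon^3\partial_\varepsilon$. Writing $[\,\cdot\,]_k$ for the coefficient of $\varepsilon^k$, we must solve
\begin{equation}\label{rec}
\begin{aligned}
(\mathcal L+i)Y_k&=[iZ^2+c_+]_{k-1}+\big(\tfrac{k-2}2-im\mathcal L\big)Y_{k-2},\\
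(\mathcal L-i)Z_k&=[-iY^2+c_-]_{k-1}+\big(\tfrac{k-2}2-im\mathcal L\big)Z_{k-2}.
\end{aligned}
\end{equation}
The operators on the left are diagonal on monomials, with kernels $y\mathbb C[m]$ and $z\mathbb C[m]$. By parity, \eqref{rec} is uniquely solvable for odd $k$. In particular
\begin{equation}\label{Y1}
Y_1=\tfrac13z^2-ic_+,\qquad Z_1=\tfrac13y^2+ic_- .
\end{equation}
For $k=2$ the kernel components of the right sides vanish, because $m=2iyz/3$. For even $k\ge2$ we may add $(y\varphi_1(m),z\varphi_2(m))$ to $(Y_k,Z_k)$. This adds $\frac23(z^2\varphi_2,y^2\varphi_1)$ to $(Y_{k+1},Z_{k+1})$, and it changes the kernel components at order $k+2$ by
\[
y\big(\tfrac k2\varphi_1+m(\varphi_1+\varphi_2)\big),\qquad z\big(\tfrac k2\varphi_2-m(\varphi_1+\varphi_2)\big).
\]
The determinant of this linear map is $k^2/4$. So exactly one polynomial choice of $\varphi_1,\varphi_2$ makes \eqref{rec} solvable at order $k+2$. The last assertion holds because the substitution is the identity up to $O(\varepsilon)$.
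\end{proof}

Given $A,B\in\mathbb C$, put
\[
\mu=\frac{2i}3AB,\qquad\theta=s+i\mu\ln s,\qquad S_\mu=\{s:\ \Re\theta>\theta_0,\ |\Im\theta|<1\}.
\]

\begin{lem}\label{lem:family}
For $(\nu,A,B)$ in a bounded set and $\theta_0$ large, \eqref{YZ} has a unique solution in $S_\mu$ with
\begin{equation}\label{family}
(Y,Z)\sim\sum_{k\ge0}\varepsilon^k(Y_k,Z_k)\big|_{y=Ae^{-i\theta},\ z=Be^{i\theta}} .
\end{equation}
It is holomorphic in $(\theta,\nu,A,B)$. The expansion is uniform, and on $\Im\theta=0$ it can be differentiated termwise in $s$ and in the parameters. If $\nu$ is real, every real solution of \eqref{sym} for which $Y,Z$ are bounded as $s\to+\infty$ belongs to this family, with $A=\bar B$.
\end{lem}

\begin{proof}
Put $y=(A+\eta_1)e^{-i\theta}$ and $z=(B+\eta_2)e^{i\theta}$ in \eqref{nf}. We get $\dot\eta=F(s,\eta)$ with $F(s,0)=O(s^{-J})$. For $|\eta|\le1$ and large $s$, the Lipschitz constant of $F$ is at most $C_0/|s|$, with $C_0$ independent of $J$. For large $J$, the equation $\eta=-\int_s^\infty F$, integrated along $\Im\theta=\mathrm{const}$, is therefore a contraction in the norm $\sup|s^{J-1}\eta|$. By uniqueness, the resulting $(Y,Z)$ does not depend on $J$. Termwise differentiation follows from Cauchy's estimates.

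For a real solution $Z=\bar Y$, and the uniqueness in Lemma \ref{lem:nf} gives $z=\bar y$. If the solution is bounded, \eqref{nf} gives $\dot m=O(s^{-J})$. So $m=\mu+O(s^{1-J})$ with $\mu\in i\mathbb R$. The derivatives of $ye^{i\theta}$ and $ze^{-i\theta}$ are then $O(s^{-J})$. Their limits $A,B$ do not depend on $J$, and $\eta=O(s^{1-J})$.
\end{proof}

\subsection{Analytic continuation of the connection formulas}

For $\nu\notin\mathbb N$ we may use $(\nu,r)$ as coordinates in place of $(\alpha,\kappa)$. Let
\[
\mathcal M=\{(\nu,r,\mu):\ \nu\notin\mathbb N,\ e^{2\pi i\mu}=(1-r)(1-\hat r),\ \mu\notin\mathbb Z\setminus\{0\}\}.
\]
This complex manifold is connected. Indeed, for non-integer $\nu$ a loop around $r=1$ raises $\mu$ by $1$, and the last condition removes only a proper analytic subset. The functions
\begin{equation}\label{AB}
B=\frac{3\bar\omega}{\sqrt{2\pi}}\,e^{-\frac{2\pi i\nu}3}\,r\,\Gamma(1+\mu)(6i)^{-\mu-\frac12},\qquad A=\frac{3\mu}{2iB}
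\end{equation}
are holomorphic on $\mathcal M$, since $\mu/r$ is holomorphic near $r=\mu=0$.

\begin{lem}\label{lem:cont}
At every point of $\mathcal M$, the solution $q(x;\alpha,\kappa)$ is the solution of Lemma \ref{lem:family} with the parameters \eqref{AB}.
\end{lem}

\begin{proof}
Let first $0<\alpha<\frac12$ and $0<\kappa<\kappa^*$. By \cite[Section 1.1]{XXZ2}, both \eqref{regular} and $\mathcal H=-\frac8{27}x^3+O(x)$ hold. Then \eqref{Hsigma} gives $q'=O(x)$, so $Y$ and $Z$ are bounded and Lemma \ref{lem:family} applies. Comparing \eqref{family} with \eqref{regular}, we find
\[
\mu=ib_0,\qquad B=\frac{\sqrt{6b_0}}{2i}\,6^{-\mu}e^{-\frac{\pi i}4-\frac{2\pi i\alpha}3}\,\frac{\Gamma(ib_0)\,r}{|\Gamma(ib_0)\rho|}.
\]
This is \eqref{AB}, because $|\Gamma(ib_0)\rho|^2=2\pi e^{-\pi b_0}/b_0$.

Let $\tilde q$ be the solution of Lemma \ref{lem:family} with the parameters \eqref{AB}. On any relatively compact domain in $\mathcal M$, the function $\tilde q\,\tau_\nu\tau_{\nu-1}-\tau_\nu'\tau_{\nu-1}+\tau_\nu\tau_{\nu-1}'$ is holomorphic in $\theta$ and in the parameters. It vanishes for an open set of real $(\alpha,\kappa)$. Since $\mathcal M$ is connected, it vanishes identically.
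\end{proof}

Insert \eqref{family} into \eqref{h}. The terms that do not oscillate are integer powers of $s$, with coefficients polynomial in $\mu,\nu$. Let $\beta(\mu)$ be the coefficient of $s^{-1}$ among them. We integrate the oscillating terms by parts and exponentiate. This gives, in $S_\mu$,
\begin{equation}\label{strip}
\tau\sim C(\mu)\,s^{\beta(\mu)}e^{\frac{s^2}9-\frac{\nu s}{\sqrt3}+i\mu s}\Big(1+\sum_{k\ge1}\varepsilon^kF_k(Ae^{-i\theta},Be^{i\theta})\Big).
\end{equation}
Here $C(\mu)=C(\nu,r,\mu)$ is holomorphic and has no zeros on $\mathcal M$, and $F_k$ is a polynomial of parity $(-1)^k$. From \eqref{Y1},
\begin{equation}\label{F1}
F_1(y,z)=\frac{\bar\omega y+\omega z}3,\qquad\beta(0)=-\frac23c_+c_-+\nu\alpha=\frac{\nu^2}2-\frac16 .
\end{equation}
We define $p_k(\mu,\nu)$ as the mean of $F_{2k}(Ae^{-i\theta},Be^{i\theta})$ over $\theta$.

\subsection{The expansion across the poles}

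Assume $\mu\notin\mathbb Z$. Then all the points $(\nu,r,\mu+k)$, $k\in\mathbb Z$, lie in $\mathcal M$, and they describe the same function $\tau$. So
\[
f(s)=\tau\,e^{-\frac{s^2}9+\frac{\nu s}{\sqrt3}-i\mu s}
\]
has an expansion \eqref{strip} on the central curve $\gamma_k$ of every strip $S_{\mu+k}$. On this curve $\Im s=-(\Re\mu+k)\ln\Re s+o(1)$. We write the expansion as $\sum_ne^{ins}f_{n,k}(s)$, where each $f_{n,k}$ is a formal series in decreasing powers of $s$.

The function $f$ is polynomially bounded on every $\gamma_k$. The region between two such curves lies eventually in any sector about the positive axis. By Lemma \ref{lem:tau}(3) and the Phragm\'en--Lindel\"of principle, $f$ is polynomially bounded in that region too.

We claim that $f_{n,k}$ does not depend on $k$. For large real $R$ consider
\[
I_{n,k}(R)=\frac1{\sqrt{\pi R}}\int_{\gamma_k\cap\{R/2\le\Re s\le2R\}}f(s)\,e^{-ins}e^{-(s-R)^2/R}\,ds .
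\]
By Cauchy's theorem and the polynomial bound, a change of $k$ changes $I_{n,k}$ by an exponentially small amount. A term $e^{ijs}s^p$ of $f$ with $j\ne n$ contributes $O(R^{-\infty})$, as one sees by moving the path to $\Im s=\sgn(j-n)\sqrt R$. A term with $j=n$ contributes $R^p$ times an asymptotic series in $1/R$ that starts with $1$. A remainder $O(s^{-K})$ in $fe^{-ins}$ contributes $O(R^{-K})$. Hence the expansion of $I_{n,k}$ determines $f_{n,k}$ term by term, and the claim follows. Thus
\begin{equation}\label{modes}
f_{n,k}=f_{n,n}=C(\mu+n)\,s^{\beta(\mu+n)}\Big(1+\sum_{j\ge1}p_j(\mu+n,\nu)s^{-j}\Big).
\end{equation}
Compare the leading terms of $f_{1,0}$ and $f_{1,1}$, using \eqref{F1}. We get
\begin{equation}\label{shift}
C(\mu+1)=\tfrac13\omega B\,C(\mu),\qquad\beta(\mu+1)=\beta(\mu)-\mu-\tfrac12 .
\end{equation}
As $\beta$ is a polynomial, $\beta(\mu)=\frac{\nu^2}2-\frac16-\frac{\mu^2}2$.

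Let $\widetilde T_n=C(\mu+n)s^{\beta(\mu+n)}e^{s^2/9-\nu s/\sqrt3+i\mu_ns}$. By \eqref{AB} and \eqref{shift}, $\widetilde T_n/\widetilde T_0=T_n/T_0$. Let $|\Re\mu|<1$ and fix $k>M+1$. By \eqref{modes}, formula \eqref{main} with $\widetilde T_n$ in place of $T_n$ holds on $\gamma_k$ and $\gamma_{-k}$ when $L$ is large. Apply the Phragm\'en--Lindel\"of principle to the remainder multiplied by $s^K/\widetilde T_0$. It shows that the formula holds between these curves, locally uniformly in the parameters with $\mu\ne0$. The same product is holomorphic in $r$ near the points where $\mu=0$. The maximum principle on small circles in the $r$-plane extends the estimate to these points.

\subsection{Dependence of the constant on $\kappa$}

In the variables $Y,Z$, the identity \eqref{diffid} reads
\[
\delta\ln\tau=\frac{(1-\omega)\delta Y+(1-\bar\omega)\delta Z}{3\sqrt3\,\varepsilon}+\frac i3(Y\delta Z-Z\delta Y)+s\,\delta h-\frac{2i\nu}3(\partial_\nu Y\delta Z-\delta Y\partial_\nu Z).
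\]
On $\gamma_0$ both sides have expansions in the monomials $e^{ij\theta}s^{k/2}(\ln s)^l$. We compare the constant terms. The first term on the right contributes nothing, since the non-oscillating parts of $Y_1,Z_1$ do not depend on $\kappa$. The term $s\,\delta h$ contributes $\delta\beta=-\mu\,\delta\mu$. Therefore
\[
\delta\ln C=\frac i3(A\,\delta B-B\,\delta A)-\mu\,\delta\mu-\frac{2i\nu}3(\partial_\nu A\,\delta B-\delta A\,\partial_\nu B).
\]
Since $AB=3\mu/(2i)$, the first term equals $\mu\,\delta\ln B-\frac12\delta\mu$, and the last equals
\[
-\nu(\partial_\nu\mu\,\delta\ln B-\delta\mu\,\partial_\nu\ln B).
\]
In this antisymmetric expression $\partial_\nu$ may be taken at fixed $r$. Then $\partial_\nu\mu=\hat r/(1-\hat r)$, and \eqref{AB} gives
\[
\delta\ln C=\mu\,\delta\ln r+\nu\,\delta\ln(1-\hat r)+\Big(\mu\frac{\Gamma'(1+\mu)}{\Gamma(1+\mu)}-\mu-\frac12-\mu\ln(6i)-\frac{2\pi i\nu}3\Big)\delta\mu .
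\]
The first two terms add up to $\delta\ln\Upsilon$. By \eqref{Gder},
\[
C=c_0(\nu)\,\Upsilon\,e^{-\frac{2\pi i}3\nu\mu}\,G(1+\mu)(2\pi)^{-\mu/2}(6i)^{-\mu^2/2},\qquad c_0(\nu):=C(\nu,0,0).
\]
This holds near $r=\mu=0$, and hence on all of $\mathcal M$. Proposition \ref{pro:c0} is proved.

\section{Large-parameter analysis}\label{sec:large}

\begin{pro}\label{pro:large}
{\rm(I)} As $\Im\nu\to-\infty$ with $\Re\nu$ bounded, $c_0(\nu)/c(\nu)\to1$.

{\rm(II)} If $\Im\nu$ is fixed and $\Re\nu$ is large, \eqref{sep} holds with $G(1+\nu)(2\pi)^{-\nu/2}$ replaced by a constant $c_*(\nu)$. Moreover $c_*(\nu)\sim G(1+\nu)(2\pi)^{-\nu/2}$ as $\Re\nu\to+\infty$.
\end{pro}

We treat the two cases together. With principal square roots, put
\[
\begin{array}{llll}
\text{(I)}&x_*=-\sqrt{2\alpha},&\lambda=\frac12|\alpha|^{-2/3},&\kappa_0=e^{-\pi i\alpha}\Gamma(1-\nu)/(2\pi^{3/2});\\[1mm]
\text{(II)}&x_*=\sqrt{2\alpha},&\lambda=-\frac12|\alpha|^{-2/3},&\kappa_0=\kappa^*.
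\end{array}
\]
In both cases $\gamma:=-8\alpha^2\lambda^3\to1$. Let $\kappa=g\kappa_0$ with $g$ near $1$; in case (I) this means $r=1-g$. Set
\[
x=x_*\xi,\quad\xi=1-\lambda X,\quad q=-x_*Q,\quad Q=2\lambda U^2,\quad V(\xi,Q)=\tfrac14Q^3-\xi Q^2+(\xi^2-1)Q .
\]
Then \eqref{PIV} and \eqref{sigmatau} become
\begin{gather}
U_{XX}=-\frac\gamma{2\lambda}V_Q\,U=\gamma U\big(X-\tfrac12\lambda X^2+2\xi U^2-\tfrac32\lambda U^4\big),\label{U}\\
(\ln\tau)_X=-2\alpha^2\lambda V(\xi,Q)+U_X^2+\alpha\lambda Q.\label{tauX}
\end{gather}

\subsection{The turning point}

Let $\Gamma_*$ be the path $[x_*,0]\cup[0,+\infty)$ in case (I), and the ray $x_*[1,\infty)$ in case (II). Put $f=x^2-2\alpha$ and $\phi=\int_{x_*}^xf^{1/2}dx$, where $f^{1/2}\sim x$ at infinity. Along $\Gamma_*$ we have $\Re d\phi\ge\frac12|d\phi|$, and $\phi\to\frac23X^{3/2}$ for fixed $X>0$. On the part $|\phi|\ge1$ of $\Gamma_*$,
\begin{equation}\label{fbounds}
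f^{-1/2}=O(|\alpha|^{-1/6}),\qquad xf^{-1/2}=O(|\alpha|^{1/3}),\qquad\int_x^\infty\big|f^{-1/4}(f^{-1/4})''dx\big|=O(1/|\phi|).
\end{equation}
The Liouville--Green theorem \cite[Chapter 6, Theorem 11.1]{Olver} now gives, on this part,
\begin{equation}\label{LG}
\kappa_0D(x)^2=\frac{1+o(1)}{2\pi}\,f^{-1/2}e^{-2\phi}\big(1+O(1/\phi)\big),
\end{equation}
where $o(1)$ depends only on $\alpha$. In case (I) the constant is found at $x=0$: there $\phi=\pi i\alpha/2$, and
\[
D(0)^2=\frac{2^{\alpha-1/2}\pi}{\Gamma(\frac34-\frac\alpha2)^2}\sim\frac{\sqrt\pi}{(-2\alpha)^{1/2}\,\Gamma(1-\nu)} .
\]
In case (II) it is found at infinity, from $e^{-2\phi}\sim e^{\alpha-x^2}(2x^2/\alpha)^\alpha$ and $\Gamma(\nu)\sim\sqrt{2\pi}\,\alpha^\alpha e^{-\alpha}$.

By \eqref{LG}, $D(y)^2\int_x^yD^{-2}=O(f(y)^{-1/2})$ once $\Re\phi(x)$ exceeds a large constant. Together with \eqref{fbounds}, this makes \eqref{volterra} a contraction on that part of $\Gamma_*$, uniformly in $\alpha$, with $\chi=1+O(e^{-2\Re\phi})$. Integrating $(\ln\tau)''=\frac12(q'-q^2-2xq)$ twice from infinity and using \eqref{fbounds} again, we also get $\ln\tau=O(e^{-2\Re\phi})$.

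Since $\phi_X=-\lambda x_*f^{1/2}$, every limit of $U$ as $\alpha\to\infty$ solves \eqref{PII} and satisfies $U^2\sim ge^{-\frac43X^{3/2}}/(4\pi\sqrt X)\sim g\Ai(X)^2$ as $X\to+\infty$. In the notation of the Appendix, with a suitable sign of $U$, it follows that
\begin{equation}\label{inner}
(U,U_X)\to(U^{(g)},U^{(g)}_X).
\end{equation}
By continuous dependence on initial data, \eqref{inner} holds on any compact real $X$-interval, uniformly for $g$ close enough to $1$. If also $g\to1$, then \eqref{tauX} shows that $\ln\tau\to\ln F_2(X)$ for every real $X$.

\subsection{The outer region}

For $X<0$ put
\[
R=\sqrt{\xi^2+3},\quad Q_0=\frac{4\xi-2R}3,\quad U_0=\Big(\frac{Q_0}{2\lambda}\Big)^{\frac12},\quad\Omega=\Big(\frac{Q_0R}\lambda\Big)^{\frac12},\quad E=\frac1{|X|\Omega}.
\]
Then $V_Q=-R(Q-Q_0)+\frac34(Q-Q_0)^2$ and $\frac23\le Q_0/(\xi-1)\le2$. Uniformly in $\lambda$,
\[
U_0^2\asymp|X|,\qquad\Omega^2\asymp|X|(1+|\lambda X|),\qquad\frac{U_0'}{U_0},\frac{\Omega'}\Omega=O(X^{-1}),\qquad\frac{U_0''}{U_0}=O(X^{-2}).
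\]
This includes the limit $\lambda=0$, where $U_0^2=-X/2$ and $\Omega^2=-2X$. For $X\le-X_0$ put $U=U_0(1+\eta)$ and $\ell=\int_X^{-X_0}\Omega\,dX$. Equation \eqref{U} becomes
\begin{equation}\label{eta}
\eta_{\ell\ell}-\eta=\mathcal F,\qquad\mathcal F=O\big(|\eta|^2+(E+|\gamma-1|)(|\eta|+|\eta_\ell|)+E^2\big),
\end{equation}
with $\mathcal F$ polynomial in $\eta,\eta_\ell$. Its bounded solutions on $\ell\ge0$ are the bounded solutions of
\[
\eta(\ell)=\eta(0)e^{-\ell}-\frac12\int_0^\infty\big(e^{-|\ell-\ell'|}-e^{-\ell-\ell'}\big)\mathcal F\,d\ell' .
\]
Fix a small $\delta_0$, and then a large $X_0$. For $|\eta(0)|\le\delta_0$ and large $\alpha$, this equation is a contraction in the ball $\sup(|\eta|+|\eta_\ell|)\le4\delta_0$. Since $(\ln E)_\ell=O(E)$, the same estimates hold with the weight $E^{-2}$. So the solution satisfies
\begin{equation}\label{etabound}
|\eta|+|\eta_\ell|=O(E^2),\quad\text{uniformly in }\alpha .
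\end{equation}
Write $\eta_\ell(0)=\mathcal G_\alpha(\eta(0))$ for this solution. The function $\mathcal G_\alpha$ is holomorphic. By compactness and uniqueness, it converges as $\alpha\to\infty$ to the corresponding function for \eqref{PII}.

Evaluate $\eta_\ell(0)-\mathcal G_\alpha(\eta(0))$ on the data of $q(x;\alpha,g\kappa_0)$ at $X=-X_0$. By \eqref{inner}, this is a holomorphic function of $g$ that converges uniformly near $g=1$. The limit vanishes at $g=1$, because $U^{(1)}\sim\sqrt{-X/2}$ and $X_0$ is large. It does not vanish for real $g<1$, because $U^{(g)}$ is then bounded. By Hurwitz's theorem there is $g=g(\alpha)\to1$ for which $q(x;\alpha,g\kappa_0)$ satisfies \eqref{etabound}. We fix this $g$.

Let $\Phi$ be a primitive in $X$ of the right side of \eqref{tauX} at $U=U_0$. In terms of $P=(\xi+R)^2/3$, which satisfies $P+1/P=2+\frac43\xi^2$, we can take
\begin{equation}\label{Phi}
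\begin{split}
\Phi={}&\frac{\alpha^2}6\Big(\frac{P^2}2-5P+3\ln\frac P3-\frac9P+\frac{27}2\Big)-\frac\alpha4\Big(P-2\ln\frac P3+\frac3P-4\Big)\\
&-\frac18\ln\Big|1-\frac3P\Big|-\frac1{24}\ln\frac{P+1}4 .
\end{split}
\end{equation}
By \eqref{etabound} and $V_Q(\xi,Q_0)=0$, replacing $U_0$ by $U$ changes the three terms of \eqref{tauX} by $O(X^{-4})$, $O(|X|^{-5/2})$ and $O(X^{-2})$. Thus $(\ln\tau-\Phi)_X=O(X^{-2})$, uniformly in $\alpha$. For fixed $X$, we have $\Phi=\frac1{12}X^3-\frac18\ln|\lambda X|+o(1)$ and $\ln\tau\to\ln F_2(X)$. Hence \eqref{TW} gives
\begin{equation}\label{match}
\lim_{X\to-\infty}(\ln\tau-\Phi)=\zeta'(-1)-\frac1{12}\ln|2\alpha|+o(1),\qquad\alpha\to\infty .
\end{equation}
We shall also use the elementary relation
\begin{equation}\label{Psi}
\Big(\frac{\nu^2}2-\frac1{12}\Big)\ln\alpha-\frac34\alpha^2-\frac\alpha2=\Psi(\nu)+o(1),
\end{equation}
where $\Psi$ is defined in \eqref{Gasy}.

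\subsection{Case (I)}

Fix a large $\alpha$. As $X\to-\infty$ we have $P\to\infty$, and $s$ runs along the ray $\arg s=\arg\alpha$. From \eqref{Phi},
\begin{equation}\label{PhiI}
\Phi=\frac{s^2}9-\frac{\nu s}{\sqrt3}+\Big(\frac{\nu^2}2-\frac18\Big)\ln\frac{2s}{3\sqrt3\,\alpha}-\frac1{24}\ln\frac s{2\sqrt3\,\alpha}+\frac34\alpha^2+\frac\alpha2+o(1).
\end{equation}
So $\Lambda(s)=\ln\tau-\frac{s^2}9+\frac{\nu s}{\sqrt3}-\beta(0)\ln s$ has a finite limit $\Lambda_\infty$ along the ray. We show that $g=1$ and $e^{\Lambda_\infty}=c_0(\nu)$.

By \eqref{etabound}, $q=-\frac23x+O(1/x)$ and $q'/q=O(1/x)$ on the ray. Hence $Y,Z\to0$ there. Take $J=3$ in \eqref{nf}, and write that system as $\dot y=-iy+\mathcal F_1$, $\dot z=iz+\mathcal F_2$. Let $s_0$ be far out on the ray. In the sector $-\frac{3\pi}4\le\arg(s-s_0)\le0$ consider
\[
y(s)=e^{-i(s-s_0)}y(s_0)+\int_{s_0}^se^{-i(s-s')}\mathcal F_1\,ds',\qquad z(s)=-\int_s^{\infty}e^{i(s-s')}\mathcal F_2\,ds' .
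\]
The first path is a segment, on which the kernel is bounded by $1$. The second is parallel to the ray, and its kernel decays exponentially. On the set of holomorphic functions with $|y|\le1$ and $|z|\le|s|^{-2}$ we have $\mathcal F_{1},\mathcal F_2=O(s^{-3})$, and the system is a contraction in the norm $\sup(|y|+|s^2z|)$. On the ray itself both kernels decay exponentially, so there the system has only one solution with $|y|,|z|\le1$. Our solution therefore extends to the sector, with these bounds.

By \eqref{h}, $\dot\Lambda$ is then $O(s^{-3/2})$ plus a linear combination of terms $y^js^{-1/2}$ and $y^js^{-1}$ with $j\ge1$. We integrate these by parts, using $\dot y=-iy+O(s^{-3})$. It follows that $\Lambda\to\Lambda_\infty$ in the whole sector, and in particular on the half-line $s_0+\mathbb R_+$.

On the other hand, $r=1-g$ is small and $\rho=1-ge^{-2\pi i\alpha}$ is close to $1$. So $\mu$ can be taken small, and Proposition \ref{pro:c0} gives $e^\Lambda\sim Ce^{i\mu s}s^{-\mu^2/2}$ on that half-line. This has a finite nonzero limit only if $\mu=0$. Thus $r=0$ and $e^{\Lambda_\infty}=c_0(\nu)$.

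Now combine \eqref{match}, \eqref{Psi} and \eqref{PhiI}, and use $\ln|\alpha|=\ln\alpha+\frac{\pi i}2+o(1)$. We obtain
\[
\ln c_0(\nu)=-\Psi(\nu)+\Big(\frac{\nu^2}2-\frac18\Big)\ln\frac2{3\sqrt3}+\frac1{48}\ln\frac34-\frac{\pi i}{24}+\zeta'(-1)+o(1).
\]
Since $\Psi(-\nu)=\Psi(\nu)+\pi i(\frac{\nu^2}2-\frac1{12})$, formula \eqref{Gasy} shows that this is $\ln c(\nu)+o(1)$.

\subsection{Case (II)}

Again fix a large $\alpha$. As $X\to-\infty$ we now have $P\to0$, and
\begin{equation}\label{PhiII}
\Phi=-\nu x^2-\frac{\nu^2}2\ln\frac{2x^2}\alpha-\frac34\alpha^2-\frac\alpha2+\frac1{12}\ln2+o(1).
\end{equation}
The coefficients of \eqref{eta} are analytic, with the same bounds, in a sector $|\arg(\ell-\ell_0)|\le\pi/4$ with $\ell_0$ large. The contraction argument applies there too, with $e^{\ell'-\ell}$ integrated from $\ell_0$ and $e^{\ell-\ell'}$ integrated horizontally to infinity. So \eqref{etabound} holds in this sector. As $\ell$ is asymptotically proportional to $X^2$ and $\arg x_*$ is small, its image contains a sector about the negative $x$-axis near infinity. Hence \eqref{sep} holds for $\kappa=g\kappa^*$, with some constant $c_*(\nu)$. By \eqref{match}, \eqref{Psi} and \eqref{PhiII},
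\[
\ln c_*(\nu)=\Psi(\nu)+\zeta'(-1)+o(1),
\]
and \eqref{Gasy} gives the asserted asymptotics of $c_*$.

It remains to see that $g=1$. We have just shown that $\tau\to0$ as $x\to-\infty$. If $\nu\in\mathbb N$, then $g=1$ by \eqref{classical}. If $\nu\notin\mathbb N$ and $g\ne1$, apply Proposition \ref{pro:c0} with $-\frac12\le\Re\mu<\frac12$. For real $x$ it gives $\tau=\widetilde T_0(1+T_1/T_0+o(1))$, where $\widetilde T_0\to\infty$. The ratio $T_1/T_0$ either tends to zero or rotates indefinitely, so $\tau$ is unbounded. This contradiction completes the proof of Proposition \ref{pro:large}.

\section{Proof of the main results}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Proposition \ref{pro:c0}, it suffices to show that $W=c_0/c$ equals $1$. This function is holomorphic and has no zeros for $\Re\nu<1$.

Take $r=\mu=0$ in \eqref{toda} and let $x\to-\infty$. Since $(\ln\tau)''\sim4x^2/9$,
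\[
\frac{c_0(\nu+1)c_0(\nu-1)}{c_0(\nu)^2}=\frac2{3\sqrt3\,\nu},\qquad\Re\nu<0 .
\]
The function $c$ satisfies the same equation. So $W(\nu+1)W(\nu-1)=W(\nu)^2$.

For small real $\alpha$, the solution with $\rho=0$ is the complex conjugate of the solution with $r=0$. At $\rho=0$ we have $\mu=0$, $r=1-e^{2\pi i\alpha}$ and $\hat r=1-e^{-2\pi i\alpha}$. Landen's identity $\Li_2(1-y)+\Li_2(1-1/y)=-\frac12\ln^2y$ gives $\Upsilon=e^{-\pi i(\nu^2-1/4)}$ there. Thus $\overline{c_0(\nu)}=c_0(\nu)e^{-\pi i(\nu^2-1/4)}$. The same holds for $c$. So $W$ is real on an interval, and $W(\bar\nu)=\overline{W(\nu)}$.

By Proposition \ref{pro:large}(I) it follows that $W\to1$ as $\Im\nu\to\pm\infty$ with $\Re\nu$ bounded. The ratio $W(\nu)/W(\nu-1)$ has period $1$, so it extends to a bounded entire function. By Liouville's theorem it equals $1$. Then $W$ itself has period $1$, and the same argument gives $W=1$. By analytic continuation, $c_0=c$ on $\mathbb C\setminus\mathbb N$. \qed

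\subsection{Proof of Corollary \ref{cor}}

Here $r=\bar\rho$ and $|\rho|>1$, so we take $\mu=-\frac12+ib$. Since $|\Gamma(\frac12+ib)|^2=\pi/\cosh\pi b$ and $|\rho|^2=1+e^{-2\pi b}$, we have
\begin{equation}\label{T1}
\frac{T_1}{T_0}=\frac{r\,\Gamma(1+\mu)}{\sqrt{2\pi}}\,e^{-\frac{2\pi i\nu}3}(6is)^{-\mu-\frac12}e^{is}=e^{i(\vartheta-\pi/3)} .
\end{equation}
In general $T_n/T_0$ is a constant multiple of $e^{in\vartheta}s^{-n(n-1)/2}$. Let $F$ and $\widetilde F$ be $\tau_\nu$ and $\tau_{\nu-1}$, each divided by its own term $T_0$. By Theorem \ref{thm:main},
\begin{equation}\label{FF}
F=1+e^{i(\vartheta-\pi/3)}+O(s^{-1}),\qquad\widetilde F=1+e^{i(\vartheta+\pi/3)}+O(s^{-1}).
\end{equation}
The remainders have differentiable expansions in $s^{-1}$ whose coefficients are trigonometric polynomials in $\vartheta$. By \eqref{qtau},
\[
q\cdot e^{-i\vartheta}F\widetilde F=\frac{2x}{\sqrt3}\,e^{-i\vartheta}\Big[\Big(\frac\alpha s-\frac1{\sqrt3}\Big)F\widetilde F+\widetilde F\,\frac{dF}{ds}-F\,\frac{d\widetilde F}{ds}\Big].
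\]
The factor multiplying $q$ is $1+2\cos\vartheta+O(s^{-1})$, and the right side is $\frac{4x}3(1-\cos\vartheta+O(s^{-1}))$. Both remainders are of the required form. \qed

\subsection{Proof of Theorem \ref{thm:poles}}

At a zero of $q$, formula \eqref{Hsigma} gives $q'=0$ and $q''=-2\mathcal H$. The triple $(q,q',\mathcal H)$ solves a polynomial first order system that has the zero solution. Hence $\mathcal H\neq0$ at such a point, and all zeros of $q$ are double. So $q$ changes sign exactly at its poles. It has the sign $\varsigma$ near $+\infty$, and the statement on residues follows.

We have $\vartheta\equiv\Theta+\pi$ modulo $2\pi$ if $t>0$, and $\vartheta\equiv\Theta$ if $t<0$. Also $\sgn t=(-1)^N\varsigma$. By Lemma \ref{lem:tau}(2) and \eqref{FF}, the large negative poles with residue $\pm1$ correspond one-to-one to the solutions of $\vartheta\equiv\pi\pm\frac\pi3$. The leading terms in \eqref{FF} have simple zeros, so the corrections have complete expansions in $s^{-1}$. Since the residues fix the parity of $k$, formula \eqref{poles} holds with $k$ replaced by $k-2d$ on its right side, for some integer $d=d(\alpha,\kappa)$. We must show that $d=0$.

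\medskip\noindent\emph{The integer $d$ does not depend on the parameters.}
The condition $\kappa(\kappa-\kappa^*)>0$ means $t(t-2\cos\pi\alpha)>0$. It keeps $1-e^{\pi i\alpha}/t$ off $(-\infty,0]$, so $\Theta$ is continuous in $(\alpha,\kappa)$. The real zeros of $\tau_\nu$ are simple and stay away from $+\infty$, and \eqref{FF} is locally uniform. Hence $d$ is locally constant. In particular it is constant on each of the two connected parameter sets with $\nu<1$ and $\pm\kappa>0$.

Up to $o(1)$, the value of $\Theta-2\pi(n-d)$ at the $n$-th zero from the right is as follows:
\begin{equation}\label{table}
\begin{array}{c|cc}
&\kappa>0&\kappa<0\\\hline
\tau_\nu&-\frac{5\pi}3-N\pi&-\frac{2\pi}3+N\pi\rule{0pt}{13pt}\\[1mm]
\tau_{\nu-1}&-\frac\pi3-N\pi&-\frac{4\pi}3+N\pi
\end{array}
\end{equation}
The shift $(\alpha,\kappa)\mapsto(\alpha-1,(\nu-1)\kappa)$ lowers $\Theta$ by $\pi/3$. For $\nu<1$ it reverses $\varsigma$ and keeps $N=0$. For $\nu>1$ it keeps $\varsigma$ and lowers $N$ by $1$. Compare the second row of \eqref{table} with the first row for the shifted parameters. In all cases we get $d(\alpha,\kappa)=d(\alpha-1,(\nu-1)\kappa)$. So $d$ is the same for all parameters.

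\medskip\noindent\emph{The integer $d$ is zero.}
Take $\alpha=0$ and $t_\pm=1\pm\sqrt2$. For both values $b=0$ and $\Theta=s$. Fix $x<0$ with $s=2\pi j-\frac\pi6$, where $j$ is a large integer. By \eqref{table}, for each of $t=t_\pm$ the function $\tau_\nu$ has $j+d$ zeros in $(x,\infty)$.

The operator $\kappa K_\nu/\sqrt2$ on $L^2(x,\infty)$ is self-adjoint for real $\kappa$. By the min-max principle, its positive eigenvalues increase continuously from $0$ as $x$ decreases from $+\infty$. They cross $1$ one at a time, because the zeros of $\tau$ in $x$ are simple. So the number of zeros in $(x,\infty)$ equals the number of eigenvalues greater than $1$. It follows that, as a function of $t$, the determinant $\tau$ has only real zeros, and that exactly $2j+2d$ of them, counted with multiplicity, lie in $(t_-,t_+)$.

We count these zeros again by the argument principle. Here $r=1-t$ and $\hat r=-r$. Use the path
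\[
r^2=1-e^{2\pi i\mu},\qquad\Im r\le0,\qquad-\tfrac12\le\mu\le\tfrac12 .
\]
It runs from $t_+$ to $t_-$ in the upper half of the $t$-plane, and touches the real axis in between only at $t=1$. On it, $T_{\pm1}/T_0$ is $s^{\mp\mu-1/2}$ times a continuous function of $\mu$ that does not depend on $j$. By \eqref{Tn} and the choice of $s$, this function equals $i$ at $\mu=\mp\frac12$. The terms with $|n|\ge2$ are $o(T_0)$. So $\Re(\tau/T_0)=1+o(1)$ along the path, and $\tau/T_0=1+i+o(1)$ at both ends.

Next we follow $\arg T_0$. The factors $e^{i\mu s}$, $(1+r)^{1/2}$ and $e^{-\pi i\mu/3}$ contribute $s$, $\frac\pi2$ and $-\frac\pi3$. The sum $\Li_2(r)+\Li_2(-r)=\frac12\Li_2(r^2)$ goes from $\frac12\Li_2(2+i0)$ to $\frac12\Li_2(2-i0)$. These have equal real parts, so the dilogarithms contribute nothing. Neither do the remaining factors. Hence $\arg\tau$ increases by $s+\frac\pi6=2\pi j$. The mirror image of the path contributes the same amount, so there are $2j$ zeros in $(t_-,t_+)$. Thus $d=0$. \qed

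\subsection{Proof of Theorem \ref{thm:sep}}

The shifts in \eqref{toda} preserve the condition $\kappa=\kappa^*$. Suppose that \eqref{sep} holds for $\nu\ne0$ and for $\nu+1$, with nonzero constants $c_*(\nu)$ and $c_*(\nu+1)$. By Cauchy's estimates, $(\ln\tau_\nu)''+2\nu\sim\nu^2/x^2$ in a smaller sector. Then \eqref{toda} gives \eqref{sep} for $\nu-1$, with
\[
c_*(\nu-1)c_*(\nu+1)=\nu\,c_*(\nu)^2 .
\]
Starting from Proposition \ref{pro:large}(II), we reach every $\nu\notin\{0,-1,\dots\}$ in this way. The function $G(1+\nu)(2\pi)^{-\nu/2}$ obeys the same recursion. So the ratio of $c_*$ to it is a geometric sequence along $\nu,\nu+1,\nu+2,\dots$. By Proposition \ref{pro:large}(II) this sequence tends to $1$, and hence it is identically $1$. \qed

\appendix
\section{Model functions}

\subsection{The Painlev\'e II model}

For $g\in\mathbb C\setminus\{0\}$, the equation
\begin{equation}\label{PII}
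U_{XX}=XU+2U^3
\end{equation}
has a unique solution $U^{(g)}\sim\sqrt g\,\Ai(X)$ as $X\to+\infty$, and it is holomorphic in $\sqrt g$. By \cite{HM}, $U^{(g)}$ is bounded on $\mathbb R$ for $0<g<1$. The solution $U^{(1)}$ has no real poles, and $U^{(1)}=\sqrt{-X/2}\,(1+O(X^{-3}))$ as $X\to-\infty$; this relation may be differentiated. The Tracy--Widom distribution $F_2$ is given by $F_2(+\infty)=1$ and $(\ln F_2)'=U_X^2-XU^2-U^4$ with $U=U^{(1)}$. By \cite{BBD,DIK},
\begin{equation}\label{TW}
\ln F_2(X)=\frac{X^3}{12}-\frac18\ln|X|+\frac1{24}\ln2+\zeta'(-1)+o(1),\qquad X\to-\infty .
\end{equation}

\subsection{The Barnes function}

The entire function $G$ satisfies $G(1+z)=\Gamma(z)G(z)$ and $G(1)=1$; see \cite[Section 5.17]{NIST}. Moreover,
\begin{equation}\label{Gder}
\frac d{dz}\ln G(1+z)=\frac12\ln2\pi-\frac12-z+z\frac{\Gamma'(1+z)}{\Gamma(1+z)},
\end{equation}
and, as $z\to\infty$ in closed subsectors of $|\arg z|<\pi$,
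\begin{equation}\label{Gasy}
\ln G(1+z)=\Psi(z)+\frac z2\ln2\pi+\zeta'(-1)+o(1),\qquad\Psi(z)=\Big(\frac{z^2}2-\frac1{12}\Big)\ln z-\frac34z^2 .
\end{equation}

\end{document}
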